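\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{construction}[theorem]{Construction}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent\textbf{Proof.\ \ }}{\quad$\blacksquare$\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}\ }
\newcommand{\1}{{\bf 1}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\U}{{\rm U}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Oc}{{\mathcal O}}
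\newcommand{\Uc}{{\mathcal U}}
\newcommand{\af}{{\mathfrak a}}
\newcommand{\lf}{{\mathfrak l}}
\newcommand{\nf}{{\mathfrak n}}
\newcommand{\qf}{{\mathfrak q}}
\newcommand{\uf}{{\mathfrak u}}
\newcommand{\slf}{{\mathfrak{sl}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\title{\textbf{Borel--Weil theory for unitary groups of operator algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Borel--Weil theorem is proved for the unitary group of an arbitrary unital
$C^*$-algebra. The homogeneous Hermitian vector bundles over its flag manifolds that
correspond to norm-continuous unitary representations are characterized by a dominance
condition. When the first and last projections of the flag are full, the representation
space is shown to consist of all holomorphic sections. Every norm-continuous unitary
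representation of the identity component is obtained from finitely many commuting
homomorphisms and antihomomorphisms and a trace. The normal states whose
Belti\c t\u a--Ratiu realization is holomorphic are determined as well.
\end{abstract}

\section{Introduction}

For a compact connected Lie group the Borel--Weil theorem makes three assertions. Each
irreducible representation embeds into the holomorphic sections of a homogeneous bundle
over a flag manifold; the bundles that occur are the dominant ones; and the embedding is
onto. We study these assertions for the unitary group of a unital $C^*$-algebra $A$.

Belti\c t\u a and Ratiu embedded the restrictions of GNS representations into spaces of
continuous sections \cite[Theorem~5.4]{BR07}. They considered holomorphy of these sections
for $W^*$-algebras with a faithful normal tracial state, and for states whose density has
finite spectrum \cite[Theorem~5.8]{BR07}. They also posed the problem of realizing more
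general representations. Further holomorphic models were built in \cite{BG08} and
\cite{BN12}, and Neeb's theory of holomorphic induction \cite{Ne13} gives the first of the
three assertions for all norm-continuous representations. The second was proved by Neeb and
Sepp\"anen \cite{NS11} for line bundles and groups over commutative Banach algebras. In
general it is tied to the problem, raised in \cite{Pa83}, of describing the representations
of the unitary group of $A$. That problem has been solved for the compact operators
\cite{Ki73}, for separable representations in the case of $\Bc(\ell^2)$ \cite{Pi88}, and for
irreducible norm-continuous representations in the case of $M_n(C(X))$ \cite{NS11}. For other
algebras, families of tensor and polynomial representations were studied in \cite{BN12},
\cite{Nes13} and \cite{BN16}.

In the present paper we prove the second and third assertions
(Theorem~\ref{BW}). The dominance criterion holds for every unital $C^*$-algebra, every
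finite flag of projections, and fibers of any dimension. The embedding is onto whenever the
first and last projections of the flag are full. This hypothesis is automatic in simple
algebras, and it cannot be omitted in general (Example~\ref{nonfull}). The proof also
describes all norm-continuous unitary representations of the identity component of the
unitary group (Theorem~\ref{class}). The derivative of such a representation is the
restriction to an invariant subspace of
$$\rho_1+\cdots+\rho_{n_+}-\theta_1-\cdots-\theta_{n_-}+\tau,$$
where the $\rho_i$ are $*$-homomorphisms, the $\theta_j$ are $*$-antihomomorphisms, $\tau$ is
a trace, and the ranges commute. For $W^*$-algebras the trace is not needed. Representations
that are only strongly continuous are not treated here.

We then return to the bundles of \cite{BR07}. For an arbitrary normal state of an arbitrary
$W^*$-algebra, the realization constructed there is holomorphic if and only if the state is
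tracial on its support, and in that case it is onto the space of holomorphic sections
(Theorem~\ref{GNS}). Thus \cite[Theorem~5.8]{BR07} needs an additional hypothesis
(Remark~\ref{corr}), under which its assumptions on the algebra and on the spectrum can be
removed.

The paper is arranged as follows. Section~2 sets up the flag manifolds and their bundles.
In Section~3 we construct a representation out of each dominant fiber. Section~4 studies
holomorphic sections through their Taylor coefficients. The main theorems are stated and
proved in Section~5.

\section{Flag manifolds and homogeneous vector bundles}

This section fixes the terminology and collects the elementary part of the theory.

\begin{notation}\normalfont
Let $A$ be a unital $C^*$-algebra. We write $\U_A$ for its unitary group, $U$ for the identity
component of $\U_A$, $G$ for the identity component of the invertible group, and
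$\widetilde G$ for the universal cover of $G$. The enveloping algebra of a Lie algebra
$\af$ is $\Uc(\af)$. If $X$ is an $\af$-module, $X^\af$ is the subspace annihilated by $\af$.

A \emph{Lie representation} of $A$ is a bounded linear map $\beta\colon A\to\Bc(\Hc)$ with
$$\beta(a^*)=\beta(a)^*,\qquad \beta([a,b])=[\beta(a),\beta(b)].$$
These are the complexified derivatives of the norm-continuous unitary representations of the
universal cover of $U$. Each integrates to a holomorphic representation $\widetilde\beta$ of
$\widetilde G$. Since multiplication is separately $w^*$-continuous, the normal extension of
$\beta$ to $A^{**}$ is again a Lie representation, and we denote it by the same letter.

A \emph{flag} is a sequence $e_1,\dots,e_k$ of nonzero projections in $A$ with sum $\1$. We put
$$B=\bigoplus_i e_iAe_i,\qquad \nf=\bigoplus_{i<j}e_iAe_j,\qquad \qf=B\oplus\nf^*,$$
where $\nf^*=\{x^*\mid x\in\nf\}$. A Lie representation of $B$ is extended to $\qf$ by zero
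on $\nf^*$. A projection is \emph{full} if it lies in no proper two-sided ideal.
\end{notation}

\begin{definition}\normalfont
A Lie representation $\sigma$ of $B$ is \emph{dominant} if
\begin{equation}\label{dom}
\operatorname{spec}\sigma(vv^*-v^*v)\subseteq\N_0=\{0,1,2,\dots\}
\end{equation}
for every partial isometry $v\in e_iA^{**}e_j$ with $i<j$.
\end{definition}

\begin{lemma}\label{finite}
Let $X$ be any module over $\slf_d(\C)$ and let $1\le s<d$. Assume that the matrix units
$\varepsilon_{ab}$ and $\varepsilon_{ba}$ with $a\le s<b$ act by operators whose $L$-th
powers vanish. Then $X$ is a direct sum of finite-dimensional irreducible modules, whose
types lie in a finite set depending only on $d$ and $L$.
\end{lemma}

\begin{proof}
Conjugating by exponentials of the given operators, we get the same nilpotency for all
$\varepsilon_{ab}$ with $a\ne b$. By $\slf_2$-theory each $\varepsilon_{aa}-\varepsilon_{bb}$
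is diagonalizable, with integer eigenvalues of modulus less than $L$. The
Poincar\'e--Birkhoff--Witt (PBW) theorem shows that $\Uc(\slf_d(\C))$ acts through a
finite-dimensional quotient, and Weyl's theorem applies.
\end{proof}

The next lemma is essentially the norm-continuous case of results in \cite{Ne13}.

\begin{lemma}\label{prim}
Let $\beta$ be a Lie representation of $A$ on $\Hc$.
\begin{itemize}
\item[{\rm(a)}] All sufficiently long products of operators from $\beta(\nf)$ vanish. The
space $\Hc^\nf$ generates $\Hc$ and carries a dominant representation of $B$.
\item[{\rm(b)}] Let $W\subseteq\Hc^\nf$ be closed and $B$-invariant, and let $\Hc_W$ be the
subrepresentation it generates. Then $\Hc_W^\nf=W$. A unitary $B$-equivalence between two such
spaces, possibly in different representations, extends uniquely to a unitary
$A$-equivalence between the subrepresentations they generate.
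\end{itemize}
\end{lemma}

\begin{proof}
Put $\delta=-\sum_j je_j$, so that $[\delta,x]=(j-i)x$ for $x\in e_iAe_j$. Then $\beta(x)$
shifts the spectral subspaces of the bounded self-adjoint operator $\beta(\delta)$ by $j-i$.
This gives the nilpotency, and so $\Hc^\nf\ne0$ if $\Hc\ne0$. Applying this to the orthogonal
complement of the subrepresentation generated by $\Hc^\nf$, we see that the complement is
zero. Dominance follows from Lemma~\ref{finite} for the algebra spanned by $v$, $v^*$ and
$vv^*-v^*v$, because $\beta(v)\Hc^\nf=0$.

By PBW, $\Uc(A)=\Uc(B)\oplus(\nf^*\Uc(A)+\Uc(A)\nf)$. Hence the numbers
$(\beta(D)\xi\mid\eta)$, for $D\in\Uc(A)$ and $\xi,\eta\in W$, depend only on the
representation of $B$ on $W$. Also $\Hc_W$ is the sum of $W$ and the closed span of
$\beta(\nf^*)\Hc_W$, and the latter is orthogonal to $\Hc^\nf$. This proves (b).
\end{proof}

\begin{construction}\label{bundle}\normalfont
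Let $K=U\cap B$ and $Q=\{g\in G\mid g,g^{-1}\in\qf\}=K\exp(B^{\rm sa})(\1+\nf^*)$. The
Cholesky factorization of $g^*g$ gives $G=UQ$, so the \emph{flag manifold} $U/K=G/Q$ is a
complex Banach manifold. A norm-continuous unitary representation of $K$ on $V$ extends to a
holomorphic representation of $Q$ that is trivial on $\1+\nf^*$. It thus defines a
holomorphic Hermitian vector bundle
$$\V=U\times_KV=G\times_QV.$$
Its holomorphic sections are the maps $gQ\mapsto[(g,f(g^{-1}))]$, where $f\colon G\to V$ is
holomorphic and $f(qg)=q\cdot f(g)$ for $q\in Q$.

To include covering groups, we define for every Lie representation $\sigma$ of $B$ on $V$
$$\Oc(\sigma)=\{f\colon\widetilde G\to V\text{ holomorphic}\mid
f(\exp(y)g)=e^{\sigma(y)}f(g)\text{ for }y\in\qf,\ g\in\widetilde G\}.$$
No growth condition is imposed. The group $\widetilde G$ and its Lie algebra $A$ act on
$\Oc(\sigma)$ by right translations.

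Now let $\beta$ be a Lie representation of $A$ on $\Hc$, let $\sigma$ be the representation
of $B$ on $V=\Hc^\nf$, and let $P$ be the orthogonal projection onto $V$. As
$P\beta(\nf^*)=0$, we obtain the \emph{realization operator}
$$\iota\colon\Hc\to\Oc(\sigma),\qquad \iota(\xi)(g)=P\widetilde\beta(g)\xi.$$
It is equivariant, and it is injective by Lemma~\ref{prim}(a). If $\beta$ comes from a
representation of $U$, then $K$ acts on $V$ and
\begin{equation}\label{incl}
\iota(\Hc)\subseteq\Oc(U/K,\V)\subseteq\Oc(\sigma).
\end{equation}
\end{construction}

\section{Dominant representations and tensor representations}

The aim of this section is to show that each dominant representation occurs in $\Kc^\nf$ for
a representation $\Kc$ of the following kind.

\begin{definition}\normalfont
A \emph{tensor representation} of $A$ on $\Kc$ is a Lie representation
\begin{equation}\label{tensor}
\rho_1+\cdots+\rho_{n_+}-\theta_1-\cdots-\theta_{n_-}+\tau ,
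\end{equation}
where the summands are maps $A\to\Bc(\Kc)$ with mutually commuting ranges, the $\rho_i$ are
$*$-homomorphisms, the $\theta_j$ are $*$-antihomomorphisms, and $\tau$ is a bounded
$*$-preserving linear map that has commutative range and vanishes on commutators. The
$\rho_i$ and $\theta_j$ need not be unital. We call them the \emph{legs}.
\end{definition}

If $\tau=0$, then \eqref{tensor} is the derivative of the representation of $\U_A$ given by
\begin{equation}\label{group}
u\mapsto\prod_i\bigl(\1+\rho_i(u-\1)\bigr)\prod_j\bigl(\1+\theta_j(u^*-\1)\bigr).
\end{equation}
Tensor products of tensor representations are again tensor representations.

We use the following standard facts on a $W^*$-algebra $N$ (see \cite[Chapter~6]{KR97}). A
\emph{copy} of a projection is a projection equivalent to it.
\begin{itemize}
\item[(P1)] If $N$ has no summand of type ${\rm I}_d$ with $d<s$, then it contains $s$
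orthogonal copies of a full projection. (In a finite summand of type ${\rm I}_d$ take rank
$\lfloor d/s\rfloor$; elsewhere divide $\1$ into $s$ equivalent parts.)
\item[(P2)] If $h$ is full in $N$, then every projection $g$ is a finite sum of projections
$\precsim h$. (If $\1=\sum x_ihy_i$, then $g$ is the supremum of the left supports of the
$gx_ih$, and Kaplansky's formula applies.)
\item[(P3)] An abelian projection is subequivalent to every projection with the same or
larger central support.
\end{itemize}

\begin{proposition}\label{dilation}
Let $M$ be a $W^*$-algebra with a flag $e_1,\dots,e_k$. Let $\sigma$ be a Lie representation
of $B$ on $V$ that satisfies \eqref{dom} for all partial isometries $v\in e_iMe_j$, $i<j$.
Then there is a tensor representation of $M$ on a space $\Kc$ such that $\sigma$ is a
subrepresentation of $\Kc^\nf$. Moreover:
\begin{itemize}
\item[{\rm(i)}] If $\sigma(g)$ has integer spectrum for each projection $g\in B$, one can take
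$\tau=0$.
\item[{\rm(ii)}] If $k=1$ and $\sigma$ is irreducible, one can take $\tau$ scalar and
$n_++n_-\le\|\sigma\|$.
\end{itemize}
\end{proposition}

The use of the Gauss decomposition in Step~4 below follows the commutative case in
\cite{NS11}. Symmetric tensor powers play a related role in \cite{BN16} and, in a purely
algebraic setting, in \cite{MaNS15}.

\medskip
\begin{proof}
Fix $C\ge\|\sigma\|$ and an integer $r>C$. Until Step~7 we assume that $\sigma$ is irreducible.

\step{Step 1: refinement of the flag.}
Write $\1$ as a sum of central projections $z$, their number bounded in terms of $k$ and $r$,
with the following properties. Each $zM$ is of type I or has no type I summand. Each $ze_i$
is either a sum of fewer than $5r+2$ abelian projections of central support $z$ (possibly
none), or it is \emph{large}. This means that its central support is $z$ and $ze_iMe_i$ has no
summand of type ${\rm I}_d$ with $d<5r+2$. By (P1), a large $ze_i$ can be written as
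\begin{equation}\label{split}
ze_i=a_0+\cdots+a_r+p+m+q+a'_r+\cdots+a'_0 .
\end{equation}
Here the $a_t,a_t'$ are abelian of central support $z$, and they are omitted if $zM$ is not of
type I. Each of $p$ and $q$ is a sum of $r$ copies of a projection $h$ that is full in the
corner defined by $p+m+q$, and $m$ majorizes $r$ orthogonal copies of $h$.

We call the summands of all the $ze_i$ \emph{blocks}. We order them by increasing $i$, keeping
the order in \eqref{split}. They form a flag, with algebras $B'\subseteq B$ and
$\nf'\supseteq\nf$. By Lemma~\ref{prim} applied to $B$, the space $V'=V^{\nf'\cap B}$ is an
irreducible $B'$-module, and it satisfies \eqref{dom} for the partial isometries of $M$ between
the new blocks. It suffices to embed $V'$ into some $\Kc^{\nf'}$. Indeed, by
Lemma~\ref{prim}(b) the $B$-module it generates in $\Kc^\nf$ is then equivalent to $V$. For
$b\in B'$ we now regard $\sigma(b)$ as an operator on $V'$.

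The blocks $a_r,m,a_r'$ in \eqref{split} will be called \emph{neutral}. If no $ze_i$ is large,
there are $d$ abelian blocks under $z$, and we call the one in position $\lceil d/2\rceil$
neutral. Every block is subequivalent to a neutral block.

\step{Step 2: the trace.}
We claim that if $g\le\gamma$ and $g'\le\gamma'$ are equivalent projections under neutral
blocks, then $\sigma(g)$ and $\sigma(g')$ are equal scalars. We may assume that both blocks lie
under the same $z$. If no $ze_i$ is large, then $g=g'$ is central in $B'$ and the claim is clear.

Otherwise, let $\gamma$ be not later than $\gamma'$. By (P2) and (P3), after splitting $g$ and
$g'$ into finitely many corresponding pieces, we can find orthogonal copies $g_1,\dots,g_r$ of $g$
under blocks preceding $\gamma$, and orthogonal copies $g'_1,\dots,g'_r$ under blocks following
$\gamma'$. For a block $m$ we use the adjacent $p$ or $q$. For an abelian neutral block we use
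the $a_t$ or $a'_t$ with $t<r$. The operators
$\sigma(g_t)\ge\sigma(g)\ge\sigma(g_t')$, $1\le t\le r$, all commute. Each
$\sigma(g_t-g_t')$ has spectrum in $\N_0$, and
$$\Bigl\|\sum_{t=1}^r\sigma(g_t-g_t')\Bigr\|\le C<r .$$
So at each point of the joint spectrum one summand vanishes, whence
$\sigma(g)=\min_t\sigma(g_t)$. The same holds for $g'$. The minimum commutes with
$\sigma(\gamma M\gamma)$, while $\sigma(g)$ commutes with the images of the other corners. By
irreducibility it is scalar, and the claim is proved.

Spectral approximation now gives $\sigma(yy^*)=\sigma(y^*y)$ for $y\in\gamma M\gamma'$, and
polarization gives $\sigma(yy')=\sigma(y'y)$ for $y'\in\gamma'M\gamma$. For every block $\gamma$
choose a partial isometry $w_\gamma$ from $\gamma$ into a neutral block, and put
$$\tau(x)=\sum_\gamma\sigma(w_\gamma xw_\gamma^*)\in\C .$$
Since $\sum w_\gamma^*w_\gamma=\1$, this is a Hermitian trace on $M$ that agrees with $\sigma$
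on the neutral corners. Its norm is at most $C$ times the number of blocks.

In Steps 3--5 we replace $\sigma$ by $\sigma-\tau$, which does not change the operators in
\eqref{dom}. Then $\sigma$ vanishes on the neutral corners. For a projection $g$ under a block
$\gamma$ we therefore have
\begin{equation}\label{signs}
\begin{aligned}
0\le\sigma(g)\le C&\quad\text{if $g$ is subequivalent to a neutral block after $\gamma$},\\
-C\le\sigma(g)\le0&\quad\text{if $g$ is subequivalent to a neutral block before $\gamma$}.
\end{aligned}
\end{equation}
Replacing $(M,\sigma)$ by $(M^{\rm op},-\sigma)$ and reversing the flag preserves all these
properties and interchanges the two kinds of legs. We refer to this as \emph{symmetry}.

\step{Step 3: the abelian blocks.}
Let $zM$ be of type I, with center $Z$. By \eqref{signs} and (P3), $\sigma$ vanishes on each
abelian block under $z$ that lies between two neutral blocks under $z$. Let
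$\gamma_1,\dots,\gamma_{s+1}$ be the blocks under $z$ up to and including the first neutral
one. They are abelian, so $\lambda_j(c)=\sigma(c\gamma_j)$ defines scalar functionals on $Z$, with
$\lambda_{s+1}=0$. The bounded functional $\lambda_j-\lambda_{j+1}$ takes values in $\N_0$ on
projections. It is therefore a finite sum of characters of $Z$.

For a character $\chi$ of $Z\cong\gamma_1M\gamma_1$, let $\rho_\chi$ be the GNS representation
of the state $x\mapsto\chi(\gamma_1x\gamma_1)$. The range of $\rho_\chi(\gamma_l)$ is spanned
by one vector $\xi_l$. In the $j$-th tensor power of $\rho_\chi$, the vector
$\xi_1\wedge\cdots\wedge\xi_j$ is annihilated by $\nf'$. The corner $\gamma_lM\gamma_l$ acts on
it by $\chi$ for $l\le j$, and all other corners act by zero. Take the tensor product over
$j\le s$ and over the characters in $\lambda_j-\lambda_{j+1}$, with multiplicities. We get a
vector annihilated by $\nf'$ on which $\gamma_lM\gamma_l$ acts by $\lambda_l$. The number of legs
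used is $\sum_{l\le s}\sigma(\gamma_l)$. By symmetry we treat the blocks after the last neutral one.

\step{Step 4: polynomiality.}
Consider $p,m,q$ as in \eqref{split}, and choose $w\in pMm$ with $ww^*=p$. Let $P'$ be the
projection of $V$ onto $V'$. For a fixed small $t>0$ define, using the action of $B$ on $V$,
$$\Phi(p+x)=P'e^{\sigma(xw/t)}e^{\sigma(tw^*)}|_{V'},\qquad x\in pMp .$$
By Lemma~\ref{prim}(a), $\Phi$ is a continuous polynomial on $pMp$. For small $x$, the element
$(\1+xw/t)(\1+tw^*)$ is the product of a lower unipotent, a diagonal and an upper unipotent
factor with respect to $(p,m)$, all close to $\1$. The $p$-entry of the diagonal factor is
$p+x$. Both $pMm$ and $mMm$ annihilate $V'$, so
$$\Phi(a)=e^{\sigma(\log a)}\qquad\text{for $a\in pMp$ near $p$}.$$
Thus $\Phi(ab)=\Phi(a)\Phi(b)$ and $\Phi(a^*)=\Phi(a)^*$ near $p$, hence everywhere. The scalar
$n_p=\sigma(p)$ satisfies $\Phi(\zeta p)=\zeta^{n_p}$. So $n_p\in\N_0$, and $\Phi$ is homogeneous
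of degree $n_p$. By \eqref{signs}, $n_p<r$.

Hence $\Phi(a)=\Theta_p(a^{\otimes n_p})$ for a linear map $\Theta_p$ on the symmetric algebraic
tensors. These are spanned by the $a^{\otimes n_p}$, so $\Theta_p$ is a unital $*$-homomorphism.
Differentiation at $p$ gives
\begin{equation}\label{deriv}
\sigma(a)=\Theta_p(a\otimes p\otimes\cdots\otimes p+\cdots+p\otimes\cdots\otimes p\otimes a),
\qquad a\in pMp.
\end{equation}
By symmetry, $-\sigma$ is given on $(qMq)^{\rm op}$ by a homomorphism $\Theta_q$ of degree
$n_q=-\sigma(q)<r$. The homomorphisms for different blocks have commuting ranges.

\step{Step 5: dilation.}
Let $\Ec$ be the algebraic tensor product of $n_p$ copies of $M$ for each block $p$, and $n_q$
copies of $M^{\rm op}$ for each block $q$. Let $\varpi\in\Ec$ be the tensor product of the
corresponding projections $p$ and $q$. Let $\Gamma$ be the group of permutations of factors
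belonging to the same block, and let $E$ be the average over $\Gamma$. The maps of Step~4
combine to a $*$-homomorphism $\Theta\colon(\varpi\Ec\varpi)^\Gamma\to\Bc(V')$. On
$\Ec\otimes V'$ consider the form
$$(x\otimes\xi\mid y\otimes\eta)=\bigl(\Theta(E(\varpi y^*x\varpi))\xi\mid\eta\bigr).$$

We check that it is nonnegative. If the $x_i$ are elementary tensors, taking square roots of
positive matrices in each factor shows that $[\varpi x_i^*x_j\varpi]$ is a finite sum of matrices
$[y_i^*y_j]$ with $y_i\in\varpi\Ec\varpi$. Each algebra $pMp$ or $(qMq)^{\rm op}$ contains a
unital system of $r\times r$ matrix units $\varepsilon_{ab}$. Let $v$ run through the tensors
whose part belonging to a block of degree $n<r$ is
$\varepsilon_{1j_1}\otimes\cdots\otimes\varepsilon_{nj_n}$, with arbitrary second indices. Then
$\sum_vv^*v=\varpi$, and $\alpha(v)^*\alpha'(v)=0$ for $\alpha\ne\alpha'$ in $\Gamma$.
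Consequently
$$E(y_i^*y_j)=|\Gamma|\sum_vE(vy_i)^*E(vy_j),$$
and nonnegativity follows by applying $\Theta$.

Let $\Kc_0$ be the associated Hilbert space. Left multiplication by $a$ in one factor is bounded,
because $\|a\|^2\1-a^*a$ is a Hermitian square in that factor. We obtain commuting
homomorphisms $\rho_i$ and antihomomorphisms $\theta_j$ of $M$ on $\Kc_0$. The map
$\xi\mapsto\varpi\otimes\xi$ embeds $V'$ isometrically, and $(\varpi\Ec\varpi)^\Gamma$ acts on the
image by $\Theta$. By \eqref{deriv}, $\sum\rho_i-\sum\theta_j$ agrees on $V'$ with $\sigma$ on the
corners $pMp$ and $qMq$. It is zero on $V'$ on the other corners.

Each leg annihilates $V'$ on $\nf'$. To see this, let $\rho_i$ belong to $p$, and let
$x\in\gamma M\gamma'$ be nonzero, with $\gamma$ before $\gamma'$. If $\gamma'\ne p$, then
$\rho_i(x)V'=0$ because $\rho_i(p)=\1$ on $V'$. If $\gamma'=p$, then $\gamma$ is subequivalent
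to a neutral block before $p$. This is the adjacent $a_r$ if $\gamma$ is one of the abelian blocks,
and otherwise the block $m$ from the same sum \eqref{split} as $\gamma$. So the right support
$g\le p$ of $x$ has $\sigma(g)\le0$ by \eqref{signs}. On $V'$ the operator $\sigma(g)$ is the sum
of the projections $\rho_l(g)$ belonging to $p$. Hence $\rho_i(g)V'=0$ and $\rho_i(x)V'=0$.
The legs $\theta_j$ are handled by symmetry.

Now tensor $\Kc_0$ with the representations of Step~3 and add $\tau$. This gives the required
$\Kc$. Each block contributes at most $C$ legs, so the number of legs and $\|\tau\|$ are bounded
in terms of $k$ and $r$.

\step{Step 6: the supplements.}
Assume the hypothesis of (i), so that $\tau$ takes integer values on projections under neutral
blocks. A projection $g\precsim h$ has $r$ orthogonal copies under $m$. Hence $r|\tau(g)|\le C$
and $\tau(g)=0$. By (P2) and (P3), $\tau$ vanishes on $zM$ whenever some $ze_i$ is large.
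For the other $z$ we have $zM=M_d(Z)$ and $\tau=\lambda\circ{\rm Tr}$, where $\lambda$ is integer
valued on projections and $\|\lambda\|\le C$. So $\lambda$ is a signed sum of at most $C$
characters. As $\chi\circ{\rm Tr}$ is the $d$-th exterior power of $\rho_\chi$, and
$-\chi\circ{\rm Tr}$ is its dual, we can replace $\tau$ by a bounded number of further legs.

In (ii), the sequence of blocks under each $z$ is symmetric up to equivalence. Let $s$ be the sum
of the first halves of these sequences and $s'$ the sum of the second halves, leaving out middle
terms. The number of legs in Steps 3 and 5 is
$(\sigma-\tau)(s-s')=\sigma(s-s')\le\|\sigma\|$.

\step{Step 7: reducible $\sigma$.}
Let $F$ be the unital $C^*$-algebra generated by $\sigma(B)$. Composing $\sigma$ with an
irreducible representation of $F$ preserves the hypotheses, including that of (i). Apply the
preceding steps to a separating family of such representations. By the uniform bounds, and after
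adding zero legs, the direct sum of the results is a tensor representation $\beta_1$ on a space
$\Kc_1$. There is a projection $P_1\in\Bc(\Kc_1)$ with $\beta_1(\nf)P_1=0$, and there is an
embedding $F\subseteq\Bc(\Kc_1)$ taking $\1$ to $P_1$ and $\sigma(b)$ to $\beta_1(b)P_1$.

A representation of a $C^*$-subalgebra extends to a representation of the whole algebra on a larger
Hilbert space \cite[2.10.2]{Di77}. Let $\Lambda$ be such an extension to $\Bc(\Kc_1)$ of the
representation of $F$ on $V$. Then $\Lambda\circ\beta_1$ has the required properties.
\end{proof}

\section{Jets of holomorphic sections}

A general $C^*$-algebra may have few partial isometries. In this section we therefore transfer
holomorphic sections to $M=A^{**}$ by means of their Taylor coefficients. Coinduced modules were
used for the study of sections over Banach flag manifolds in \cite{MNS10}.

\begin{construction}\normalfont
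Let $\sigma$ be a Lie representation of $B$ on $V$. Let $J$ be the space of linear maps
$T\colon\Uc(A)\to V$ such that each multilinear map $(a_1,\dots,a_s)\mapsto T(a_1\cdots a_s)$ is
bounded and
$$T(yD)=\sigma(y)T(D)\qquad(y\in\qf,\ D\in\Uc(A)).$$
It is an $A$-module under $(aT)(D)=T(Da)$. Here products are taken in the enveloping algebra.
By PBW, $T$ is determined by its restriction to $\Uc(\nf)$, and an element of $J^\nf$ is determined
by $T(1)$. The \emph{jet} $T_f(D)=(Df)(\1)$ embeds $\Oc(\sigma)$ into $J$ as a submodule.

A bounded multilinear map from $C^*$-algebras into a Hilbert space extends uniquely to a bounded,
separately $w^*$-continuous map on the biduals \cite[Theorem~2.3]{JKR72}. Multilinear identities
persist, by taking limits in one variable at a time. So each $T\in J$ extends to $\Uc(M)$ with the
same properties, and $J$ becomes an $M$-module. When $V=\Hc^\nf$, the embedding
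$\Hc\to\Oc(\sigma)\to J$ is $M$-linear.

Let $J_L$ be the set of $T\in J$ such that the $L$-th power of the action of each $x\in e_iAe_j$,
$i\ne j$, annihilates $\Uc(A)T$. After polarization this is a family of multilinear identities.
Hence it also holds with $M$ in place of $A$, and $J_L$ is an $M$-submodule.

Grade $\Uc(A)$ by giving $e_iAe_j$ the degree $j-i$. Let $\Oc_r$ be the space of
$f\in\Oc(\sigma)$ whose jet vanishes in all degrees other than $r$. Then $\Oc_r=0$ for $r<0$, and
an element of degree $l$ maps $\Oc_r$ into $\Oc_{r-l}$. The circle group acts on $G$ by
conjugation with $\sum_j\zeta^{-j}e_j$, hence it acts on $\widetilde G$ and on $\Oc(\sigma)$.
The Fourier coefficients $f_r\in\Oc_r$ of $f\in\Oc(\sigma)$ satisfy $T_{f_r}=T_f$ in degree $r$.
\end{construction}

\begin{lemma}\label{growth}
The jet of each $f\in\Oc_r$ belongs to $J_L$ for some $L$.
\end{lemma}

\begin{proof}
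Let $x\in e_iAe_j$ with $l=j-i>0$, let $y=x^*$, and let $s>2\|\sigma\|+4r$ be an integer. We first
show that $y^sf=0$. Take $D\in\Uc(A)$ of degree $r+sl$ and consider the entire function
$$\psi(w)=\bigl(D\exp(x)\exp(wy)f\bigr)(\1).$$
Comparison of degrees gives $\psi(w)=w^s(Dy^sf)(\1)/s!+O(w^{s+1})$.

For $w\notin(-\infty,0)$ define the following elements of $A$:
$$x_w=(\1+wxy)^{-1}x,\quad y_w=y(\1+wxy)^{-1},\quad b_w=\log(\1+wxy)-\log(\1+wyx).$$
The Gauss decomposition $\exp(x)\exp(wy)=\exp(wy_w)\exp(b_w)\exp(x_w)$ holds in $G$. By continuity
from $w=0$ it holds in $\widetilde G$. Comparing degrees again, we get
\begin{equation}\label{psi}
\psi(w)=\sum_{0\le t\le r/l}\frac{w^{s+t}}{(s+t)!\,t!}
\bigl(Dy_w^{s+t}\exp(b_w)x_w^tf\bigr)(\1).
\end{equation}
Norm $\Oc_{\le r}=\bigoplus_{r'\le r}\Oc_{r'}$ by the supremum of the jet on products of at most
$r$ elements of the unit ball of $\nf$. For $b\in B$, the jet of $\exp(b)f'$ is
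$e^{\sigma(b)}T_{f'}\circ{\rm Ad}(e^{-b})$. So $\exp(b)$ acts on $\Oc_{\le r}$ with norm at most
$e^{(\|\sigma\|+2r)\|b\|}$. By PBW reordering,
$(a_1\cdots a_nf')(\1)$ is a bounded multilinear function of $a_1,\dots,a_n\in A$ and
$f'\in\Oc_{\le r}$, for each $n$.

Put $\kappa=\cos(\frac12\arg w)$. Since $|1+wt|\ge\kappa(1+|w|t)$ for $t\ge0$, the functional
calculus gives, for $|w|\ge1$,
$$\|x_w\|,\ \|y_w\|\le\kappa^{-1}|w|^{-1/2},\qquad \|b_w\|\le\log(|w|/\kappa)+{\rm const}.$$
By \eqref{psi}, there are $c>0$ and an integer $n$ such that
$$\|\psi(w)\|\le c\,\kappa^{-n}|w|^{s/2+\|\sigma\|+2r}.$$
On the circle $|w|=R$ we have $|1+w/R|=2\kappa$. The maximum principle for the entire function
$(1+w/R)^nw^{-s}\psi(w)$ yields
$$\|(Dy^sf)(\1)\|/s!\le2^ncR^{-s/2+\|\sigma\|+2r}.$$
Letting $R\to\infty$, we conclude that $y^sf=0$.

The Lie algebra $e_jAe_i$ is abelian. By polarization, any product of $s$ of its elements
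annihilates $\Oc_{\le r}$. Write $\Uc(A)$ as the product of the finitely many algebras
$\Uc(e_jAe_i)$, $i<j$, followed by $\Uc(B+\nf)$. The last factor preserves $\Oc_{\le r}$, and each
of the others raises a bound on the degree by a finite amount. So $\Uc(A)f\subseteq\Oc_{\le r'}$
for some $r'$, and we can take $L=r'+1$.
\end{proof}

\begin{lemma}\label{sl2}
Let $T\in J_L$, let $v\in e_iMe_j$ be a partial isometry with $i<j$, and let $s\in\N_0$. Then
$T(v^s)$ is a sum of eigenvectors of $\sigma(vv^*-v^*v)$ with integer eigenvalues $\ge s$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{finite} to the action of $v$, $v^*$ and $vv^*-v^*v$ on $J_L$. Modulo $v^*J_L$,
the vector $v^sT$ is a sum of highest weight vectors of weights $\ge s$. Evaluation at $1$
annihilates $v^*J_L$ and intertwines $vv^*-v^*v$ with its image under $\sigma$.
\end{proof}

For a $W^*$-algebra $N$, let $\tr$ be the normalized center-valued trace on the finite part,
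extended by zero on the properly infinite part. The linear span $[N,N]$ of the commutators equals
$\ker\tr$ (\cite{FH80}, \cite{PT69}, \cite{Ha69}). So $[N,N]$ is closed, $N$ is the sum of $[N,N]$
and the center, and $[N,N]$ is a perfect Lie algebra.

\begin{lemma}\label{gap}
Let $\beta$ be a Lie representation of a $W^*$-algebra $N$ on $\Hc$, and let $\lf=[N,N]$.
\begin{itemize}
\item[{\rm(a)}] $\dist(\xi,\Hc^\lf)\le4\pi\sup\{\|\beta(x)\xi\|\mid x\in\lf,\ \|x\|\le1\}$ for
all $\xi\in\Hc$.
\item[{\rm(b)}] Let $f$ be an element of an $\lf$-module containing $\Hc$, such that $x\mapsto xf$
is a bounded map $\lf\to\Hc$. Then $\lf$ annihilates some element of $f+\Hc$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Proposition~\ref{dilation} with $k=1$ we may assume that $\beta$ is a tensor
representation. Its trace vanishes on $\lf$, so we may drop it. Then $\U_N$ acts by \eqref{group}.

Let $S$ be the group generated by $\exp({\rm i}\lf^{\rm sa})$. Write $u\in S$ as $e^{{\rm i}a}$
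with $a=a^*$ and $\|a\|\le\pi$. On a finite summand of type ${\rm I}_j$ we have $\det u=1$, so
$j\tr a/2\pi$ has integer spectrum there. On the summand of type ${\rm II}_1$, every central
element between $0$ and $\1$ is the trace of a projection. Hence the fractional part of
$-\tr a/2\pi$ equals $\tr g$ for some projection $g$, and
$$u=e^{{\rm i}(a-\tr a)}e^{2\pi{\rm i}(g-\tr g)}.$$
Both exponents lie in $\lf$ and have norm at most $2\pi$. So the orbit $S\xi$ stays within the
stated distance of $\xi$. The element of least norm in its closed convex hull belongs to $\Hc^\lf$.

(b) Assume $f\notin\Hc$ and put $\Hc'=\Hc\ominus\Hc^\lf$. As $\lf$ is perfect,
$\lf f\subseteq\Hc'$. So $\lf$ acts boundedly on $\Hc'\oplus\C f$. The exponentials of its
skew-adjoint elements generate a group of affine isometries of $f+\Hc'$. This group preserves the
function $f'\mapsto\sup\{\|xf'\|\mid x\in\lf,\ \|x\|\le1\}$, whose sublevel sets are bounded by (a).
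The circumcenter of an orbit is the required element.
\end{proof}

\begin{proposition}\label{onto}
Assume that $k\ge2$ and that $e_1$ and $e_k$ are full. Let $\beta$ be a Lie representation of $A$
on $\Hc$, and let $V=\Hc^\nf$. Then $J_L\subseteq\Hc$ for every $L$.
\end{proposition}

\begin{proof}
Take $L\ge2$ so large that $\Hc\subseteq X:=J_L$, and put $Y=X/\Hc$. In this proof $\nf$ is formed
in $M$. If $f\in X$ and a closed subspace of $M$ maps $f$ into $\Hc$, then $x\mapsto xf$ is bounded
on that subspace. This follows from the closed graph theorem, because $P\beta(D)(xf)=f(Dx)$ is
continuous in $x$ and the operators $P\beta(D)$ separate the points of $\Hc$.

By Proposition~\ref{dilation} with $k=1$, $\Hc$ is contained in a tensor representation $\Kc$ of
$M$, say with $\nu$ legs. Put $c=\sqrt\nu+12\pi\nu$, and fix an integer $d\ge3$ with
\begin{equation}\label{d}
(2d+4\|\beta\|^2)\|\beta\|^2c^2\le(d-1)^2/4 .
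\end{equation}
The comparison theorem gives a full projection $e_0$ subequivalent to both $e_1$ and $e_k$. Split
off the central part of $M$ on which $e_0Me_0$ has type ${\rm I}_j$ with $j<(d+1)L$. By (P1) and
(P2) we get a finite decomposition $M=M_0\oplus M_1\oplus\cdots\oplus M_t$ of the following kind.
In $M_0$, each of $e_1$ and $e_k$ majorizes $(d+1)L$ orthogonal copies of a full projection $h$.
Each $M_i$ with $i\ge1$ is a matrix algebra over a commutative $W^*$-algebra, in which the flag
consists of constant diagonal matrices. If $M_0=0$ we omit it.

We shall find Lie algebras $\af_i$ with $\nf\cap M_i\subseteq\af_i\subseteq M_i$ such that:
\begin{itemize}
\item[(A)] $\af_i$ annihilates a nonzero vector in each nonzero $M_i$-submodule of $Y$;
\item[(B)] if $f\in X$ is annihilated by $\af_0,\dots,\af_{i-1}$ and $\af_if\subseteq\Hc$, then some
element of $f+\Hc$ is annihilated by $\af_0,\dots,\af_i$.
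\end{itemize}
This will finish the proof. If $Y\ne0$, then (A) gives a nonzero class annihilated by all $\af_i$.
By (B) it has a representative in $X^\nf$. But $X^\nf=V\subseteq\Hc$, since an element $T$ of
$J^\nf$ is determined by $T(1)$. This is a contradiction.

\step{Step 1: the matrix summands.}
Let $M_i=M_j(\C)\otimes Z$ and put $\af_i=\nf\cap M_i$. It is spanned over $Z$ by a set $S$ of matrix
units. Lemma~\ref{finite} applies to $\slf_j(\C)\otimes z$ for every projection $z\in Z$. The
traceless part of $-\sum_lle_l$ is diagonalizable on any submodule of $Y$, with finitely many real
eigenvalues. Its top eigenspace proves (A).

For (B), replace $X$ and $\Hc$ by their subspaces annihilated by $\af_0,\dots,\af_{i-1}$. Let
$(z_l)$ be a finite partition of unity into projections of $Z$. The action of
$\bigoplus_l\slf_j(\C)\otimes z_l$ on $X$ is completely reducible. So there is $\xi\in\Hc$ with
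$(\varepsilon\otimes z_l)(f-\xi)=0$ for all $\varepsilon\in S$ and all $l$. Choose $\xi$ orthogonal to
the joint kernel of these operators in $\Hc$. The operators
$\sum_{\varepsilon\in S}\beta(\varepsilon\otimes z_l)^*\beta(\varepsilon\otimes z_l)$ commute for
different $l$. By Lemma~\ref{finite}, their spectra lie in $\{0\}\cup[\kappa,\infty)$ for some
$\kappa>0$ independent of the partition. Averaging over all choices of signs, we get
$$\kappa\|\xi\|^2\le\sum_{\varepsilon\in S}\sum_l\|(\varepsilon\otimes z_l)f\|^2
\le\sum_{\varepsilon\in S}\max_\pm\Bigl\|\Bigl(\varepsilon\otimes\sum_l\pm z_l\Bigr)f\Bigr\|^2 .$$
The right side is bounded independently of the partition. A weak cluster point $\xi_\infty$ of the
vectors $\xi$, under refinement of partitions, satisfies $\af_i(f-\xi_\infty)=0$.

\step{Step 2: the algebra $\af_0$ and property {\rm(A)}.}
From now on we work in $M_0$. Choose matrix units $\varepsilon_{ab}$, indexed by
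$0,1,\dots,d,\infty$, such that each $\varepsilon_{aa}$ is a sum of $L$ copies of $h$,
$\varepsilon_{aa}\le e_1$ for $a\le d$, and $\varepsilon_{\infty\infty}\le e_k$. Put
$$p=\varepsilon_{00},\quad q=\varepsilon_{\infty\infty},\quad m=\1-p-q,\quad N=mM_0m,$$
$$\lf=[N,N],\qquad \uf=pM_0m+mM_0q+pM_0q,\qquad \af_0=\lf+\uf .$$
For $x\in e_iM_0e_j$ with $i<j$ we have $x-mxm\in\uf$ and $mxm=[me_i,mxm]\in\lf$. So
$\nf\cap M_0\subseteq\af_0$. The top eigenspace of $p-q$ in a nonzero submodule of $Y$ is
annihilated by $\uf$. It remains to show that $\lf$ annihilates $Y^\uf$.

Form a copy of $\slf_{2L+2}(\C)$ from the $L$ copies of $h$ in $p$, two copies
$h_1,h_2\le\varepsilon_{11}$, and the $L$ copies in $q$, in this order. Lemma~\ref{finite} applies
to it. A vector in $Y^\uf$ of highest weight $\mu$ for the block diagonal subalgebra of shape
$(L,2,L)$ is a highest weight vector for the whole algebra. The eigenvalues of $p-q$ are less than
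$L$, so
$$L(\mu_{L+1}-\mu_{L+2})\le\sum_{a=1}^L(\mu_a-\mu_{2L+3-a})<L .$$
Hence $\mu_{L+1}=\mu_{L+2}$, and the middle $\slf_2(\C)$ acts trivially on $Y^\uf$.

The kernel of the action of $N$ on $Y^\uf$ is thus a Lie ideal containing $h_1-h_2$. So it contains
$h_1N(m-h_1)$ and its adjoint. For $x$ in this space, $y$ in its adjoint and $b\in h_1Nh_1$, we have
$[xy,b]=[x,yb]-[bx,y]$. The products $xy$ span $h_1Nh_1$, because $m-h_1$ is full. The same argument
applies with $h_1$ and $m-h_1$ interchanged. Hence the kernel contains $\lf$.

\step{Step 3: two affine subspaces.}
Let $\af_0f\subseteq\Hc$. We write $\slf_d\subseteq\lf$ for the algebra built on the indices
$1,\dots,d$. Let $F_1$ be the set of elements of $f+\Hc$ annihilated by $\lf$. Let $F_2$ be the set of
those annihilated by $\slf_d$ and by all $\varepsilon_{0b}$ and $\varepsilon_{b\infty}$,
$1\le b\le d$. Both are closed affine subspaces. The first is nonempty by Lemma~\ref{gap}(b). The second
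is nonempty by complete reducibility under $\slf_{d+2}(\C)$.

Every element of $F_1\cap F_2$ is annihilated by $\af_0$. Indeed, if $x\in pM_0(m-\varepsilon_{bb})$,
then $x=[\varepsilon_{0b},\varepsilon_{b0}x]$ with $\varepsilon_{b0}x\in\lf$. These $x$ span $pM_0m$.
The space $mM_0q$ is treated in the same way, and $pM_0q=[pM_0m,mM_0q]$.

We shall prove that if $f_2\in F_2$ and $f_1$ is the nearest point of $F_1$, then
\begin{equation}\label{contract}
\dist(f_1,F_2)\le\tfrac12\|f_2-f_1\| .
\end{equation}
The alternating projections then converge geometrically to a point of $F_1\cap F_2$, which gives (B).
Put $\eta=f_2-f_1\in\Hc$. It is annihilated by $\slf_d$. It is orthogonal to $\Hc^\lf$, hence to
$\Kc^\lf$.

\step{Step 4: the vectors $\varepsilon_{01}\eta$ and $\varepsilon_{1\infty}\eta$ are small.}
Let $m_1=m-\varepsilon_{11}$, $N_1=m_1Nm_1$ and $\lf_1=[N_1,N_1]$, and let $R$ be the projection onto
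$\Kc^{\lf_1}$. Since $\lf_1$ commutes with $\varepsilon_{01}$ and its adjoint, so does $R$. The vector
$\varepsilon_{01}\eta=-\varepsilon_{01}f_1$ is annihilated by $\lf_1$, and so it equals
$\varepsilon_{01}R\eta$. The same holds for $\varepsilon_{1\infty}$. We now estimate $R\eta$.

Let $E$ be the supremum of the images of $\varepsilon_{11}$ under the legs. It commutes with $R$. For a
leg $\rho$ of either kind, $(\rho(\varepsilon_{bb})\eta\mid\eta)$ does not depend on $b\in\{1,\dots,d\}$,
because $\slf_d\eta=0$. Hence $\|E\eta\|^2\le\nu\|\eta\|^2/d$.

Let $\xi$ be a unit vector in the range of the projection $R(\1-E)$. For each leg $\rho$, the positive
functional $\omega=(\rho(\cdot)\xi\mid\xi)$ on $N$ vanishes at $\varepsilon_{11}$. It is tracial on $N_1$,
because $\lf_1\xi=0$. Thus, for a contraction $y\in N$ whose supports are subequivalent to
$\varepsilon_{11}$,
$$\omega(y^*y)=\omega(m_1y^*ym_1)\le\omega(\varepsilon_{22})\le1/(d-1),$$
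and likewise for $yy^*$. So $\|\rho(y)\xi\|\le(d-1)^{-1/2}$.

Put $w_1=m_1$ and $w_2=\varepsilon_{21}$. Since $w_1^*w_1+w_2^*w_2=m$, the map
$x\mapsto x'=w_1xw_1^*+w_2xw_2^*$ takes commutators to sums of commutators in $N_1$. For a contraction
$x\in\lf$ we therefore have $x\xi=(x-x')\xi$. The element
$$x-x'=\varepsilon_{11}x+m_1x\varepsilon_{11}-\varepsilon_{21}x\varepsilon_{12}$$
is annihilated by $\tau$ and is a sum of three contractions of the above kind. Hence
$\|x\xi\|\le3\nu(d-1)^{-1/2}$. By Lemma~\ref{gap}(a) and $\eta\perp\Kc^\lf$, we get
$|(\eta\mid\xi)|\le12\pi\nu(d-1)^{-1/2}\|\eta\|$. Altogether $\|R\eta\|\le c(d-1)^{-1/2}\|\eta\|$, and so
\begin{equation}\label{small}
\|\varepsilon_{0b}\eta\|,\ \|\varepsilon_{b\infty}\eta\|\le\alpha:=\|\beta\|c(d-1)^{-1/2}\|\eta\|
\qquad(1\le b\le d).
\end{equation}
Here we used that the norms do not depend on $b$, since $\eta$ is fixed by ${\rm SU}(d)$.

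\step{Step 5: a Casimir estimate.}
Let $\Delta=\sum_{a<b}\beta(\varepsilon_{ab})^*\beta(\varepsilon_{ab})$, summed over all indices.
Consider a weight $\lambda$ of the irreducible $\slf_{d+2}(\C)$-module with highest weight $\mu$. By the
Casimir identity, $\Delta$ acts on its weight space by the scalar
$$\tfrac12(|\mu|^2-|\lambda|^2)+\sum_{i=0}^dk_i\ \ge\ \sum_{i=0}^dk_i,
\qquad\text{where } k_i=\sum_{a=0}^i(\mu_a-\lambda_a)\in\N_0 .$$
The weights in $\Hc^{\slf_d}$ satisfy $\lambda_1=\cdots=\lambda_d$, so the sequence $k_0,\dots,k_d$ is
concave. It is therefore either zero or positive at all of $1,\dots,d-1$. Thus the nonzero eigenvalues of
$\Delta$ on $\Hc^{\slf_d}$ are at least $d-1$. Its kernel there is $F_2-f_2$. From \eqref{small} and
$\varepsilon_{0\infty}=[\varepsilon_{01},\varepsilon_{1\infty}]$ we obtain
$$\dist(f_1,F_2)^2\le\frac{(\Delta\eta\mid\eta)}{d-1}\le\frac{(2d+4\|\beta\|^2)\alpha^2}{d-1}
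\le\frac14\|\eta\|^2,$$
where the last inequality is \eqref{d}. This proves \eqref{contract}.
\end{proof}

\section{Holomorphic sections and unitary representations}

We can now prove the main results. The notation is that of Construction~\ref{bundle}.

\begin{theorem}\label{BW}
Let $A$ be a unital $C^*$-algebra with a flag $e_1,\dots,e_k$.
\begin{itemize}
\item[{\rm(a)}] The assignment $\Hc\mapsto\Hc^\nf$ is a bijection from the unitary equivalence classes
of Lie representations of $A$ onto those of dominant Lie representations of $B$. It preserves
commutants, and in particular irreducibility.
\item[{\rm(b)}] Every Lie representation $(\sigma,V)$ of $B$ has a largest dominant subrepresentation
$V_+$, and $\{f(g)\mid f\in\Oc(\sigma)\}=V_+$ for every $g\in\widetilde G$.
\item[{\rm(c)}] If $e_1$ and $e_k$ are full, then for every Lie representation of $A$ the realization
operator $\iota\colon\Hc\to\Oc(\sigma)$ is bijective. In particular, every norm-continuous unitary
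representation of $U$ is realized on the space of all holomorphic sections of the bundle
$U\times_K\Hc^\nf$ over $U/K$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{prim} the assignment is well defined and injective. Restriction to $\Hc^\nf$ is an
injective map of commutants, and it is onto because unitaries extend. If $\sigma$ is dominant, apply
Proposition~\ref{dilation} to $A^{**}$ and the normal extension of $\sigma$. By Lemma~\ref{prim}(b), the
representation of $A$ generated by $V$ in $\Kc$ is mapped to $\sigma$.

(b) Let $V_+$ be the closed span of all values of all $f\in\Oc(\sigma)$. It is $B$-invariant. We have
$f(g)=(gf)_0(\1)$. By Lemmas \ref{growth} and~\ref{sl2} with $s=0$, this vector lies in the spectral
subspace for $\N_0$ of each operator in \eqref{dom}. So $V_+$ is dominant. Conversely, let $W\subseteq V$
be a dominant subrepresentation. By (a), each $\xi\in W$ is the value at $\1$ of an element $\iota(\xi)$
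of $\Oc(\sigma)$. By translation it is also a value at any given $g$. Both assertions follow.

(c) The case $k=1$ is trivial. Let $k\ge2$ and $f\in\Oc(\sigma)$. By Lemma~\ref{growth} and
Proposition~\ref{onto}, each $f_r$ lies in $\iota(\Hc)$. By Lemma~\ref{prim}(a), the jets of elements of
$\iota(\Hc)$ vanish beyond a fixed degree. So $f$ has the same jet as a finite sum of the $f_r$, and
$f\in\iota(\Hc)$. The last assertion follows from \eqref{incl}.
\end{proof}

\begin{example}\label{nonfull}\normalfont
Fullness cannot be omitted in (c), even for irreducible representations and line bundles. Let
$A=\Bc(\ell^2)$, let $e_1$ be the projection onto the first basis vector, and let $e_2=\1-e_1$. Take for
$\Hc$ the symmetric square of $\ell^2$. Then $\Hc^\nf$ is a line, and $\iota(\Hc)$ consists of the
functions $g\mapsto\sum c_{ij}g_{1i}g_{1j}$ with $c_{ij}=c_{ji}$ and $\sum|c_{ij}|^2<\infty$. The function
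$g\mapsto\sum_jg_{1j}^2$ is a holomorphic section not of this form.
\end{example}

\begin{theorem}\label{class}
Every Lie representation $\beta$ of a unital $C^*$-algebra is a subrepresentation of a tensor
representation \eqref{tensor}. If $\beta$ is irreducible, one can take $\tau$ scalar and
$n_++n_-\le\|\beta\|$. For a $W^*$-algebra $M$, the norm-continuous unitary representations of $\U_M$ are
exactly the subrepresentations of the representations \eqref{group}.
\end{theorem}

\begin{proof}
For $k=1$ condition \eqref{dom} is empty. Apply Proposition~\ref{dilation} to the bidual for the first two
assertions. For the last one apply it to $M$. Its hypothesis (i) holds because $e^{2\pi{\rm i}g}=\1$ for
every projection $g$, and the conclusion passes to the group because $\U_M$ is connected.
\end{proof}

For $W^*$-algebras the result takes the classical form, with no covering group and no bidual.

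\begin{corollary}
Let $M$ be a $W^*$-algebra with a flag in which $e_1$ and $e_k$ are full. Let $\V$ be the bundle over
$\U_M/\U_B$ defined by an irreducible norm-continuous unitary representation of $\U_B$ with derivative
$\sigma$. Then $\V$ has a nonzero holomorphic section if and only if
$$\sigma(vv^*)\ge\sigma(v^*v)\quad\text{for all partial isometries $v\in e_iMe_j$, $i<j$.}$$
In that case the space of all holomorphic sections is the Hilbert space of an irreducible norm-continuous
unitary representation of $\U_M$. Up to equivalence, each such representation arises exactly once.
\end{corollary}

\begin{proof}
The condition is necessary by Theorem~\ref{BW}(b). Suppose it holds. Since $\sigma$ takes projections to
operators with integer spectrum, Proposition~\ref{dilation}(i) applies. The representation generated by $V$
then integrates to $\U_M$ by \eqref{group}. The rest follows from Lemma~\ref{prim}(b) and
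Theorem~\ref{BW}.
\end{proof}

We finally consider the realizations of \cite{BR07}. Let $(\rho,\Hc,\Omega)$ be the GNS triple of a state
$\varphi$ of $A$. Let $B$ be any unital $C^*$-subalgebra with a conditional expectation $E\colon A\to B$
such that $\varphi\circ E=\varphi$. Let $P_\varphi$ be the projection onto
$\Hc_\varphi=\overline{\rho(B)\Omega}$. The bundle and the realization operator of \cite{BR07} are
$$D_{\varphi,B}=\U_A\times_{\U_B}\Hc_\varphi,\qquad
\iota_{\varphi,B}(\xi)(u\U_B)=[(u,P_\varphi\rho(u)^{-1}\xi)].$$
For a normal state of a $W^*$-algebra $M$ one may take for $B$ the centralizer $M^\varphi$. If $p$ is the
support of $\varphi$, this is the direct sum of $(\1-p)M(\1-p)$ and the centralizer of $\varphi|_{pMp}$
\cite[Example~3.5]{BR07}. In the next theorem no fullness is required.

\begin{theorem}\label{GNS}
\begin{itemize}
\item[{\rm(a)}] Let $\varphi$ be a state of a unital $C^*$-algebra $A$, let $p\in A$ be a projection with
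$\varphi(p)=1$, and let $B=\{p\}'$. Then $\iota_{\varphi,B}$ maps $\Hc$ bijectively onto the space of all
holomorphic sections of $D_{\varphi,B}$ over the connected Grassmannian $U/(U\cap B)$.
\item[{\rm(b)}] Let $\varphi$ be a normal state of a $W^*$-algebra $M$, with support $p$. The smooth bundle
$D_{\varphi,M^\varphi}\to\U_M/\U_{M^\varphi}$ admits a holomorphic structure, over some complex structure of
the base, in which all sections $\iota_{\varphi,M^\varphi}(\xi)$ are holomorphic if and only if $\varphi$ is
tracial on $pMp$. In that case $M^\varphi=\{p\}'$ and {\rm(a)} applies.
\end{itemize}
\end{theorem}

\begin{proof}
(a) We may assume $p\ne\1$, and we use the flag $(p,\1-p)$. Since $\Omega=\rho(p)\Omega$ is cyclic, we have
$\Hc_\varphi=\rho(p)\Hc=\Hc^\nf=V$. So $\iota_{\varphi,B}$ is the operator $\iota$, and it suffices to prove
that $\Oc_r\subseteq\iota(\Hc)$ for $r\le1$ and $\Oc_r=0$ for $r\ge2$. Clearly $\Oc_0=\iota(V)$.

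Let $T$ be the jet of an element of $\Oc_r$. For a partial isometry $v\in pA^{**}(\1-p)$, the operator
$\sigma(vv^*-v^*v)=\rho(vv^*)|_V$ is a projection. Lemmas \ref{growth} and~\ref{sl2} give
$T(v)\in\rho(vv^*)V$ and $T(v^s)=0$ for $s\ge2$. By polar decomposition, each $x\in pA^{**}(\1-p)$ is a norm
limit of finite sums $\sum c_iv_i$. Here the $v_i$ are partial isometries with orthogonal initial projections,
and with orthogonal final projections under the left support of $x$.

If $r\ge2$, the polynomial $(c_i)\mapsto T((\sum c_iv_i)^r)$ vanishes when all $|c_i|=1$, hence identically.
As $\nf$ is abelian, $T=0$.

If $r=1$, let $\Lambda$ be the restriction of $T$ to $pA^{**}(\1-p)$. We have $\Lambda(gx)\in\rho(g)V$ for
each projection $g\le p$. Applying this also to $p-g$ gives $\Lambda(gx)=\rho(g)\Lambda(x)$. So $\Lambda$ is
$pA^{**}p$-linear. Writing $x=|x^*|v$, we obtain
$$|(\Lambda(x)\mid\Omega)|=|(\Lambda(v)\mid\rho(|x^*|)\Omega)|\le\|\Lambda\|\,\|\rho(x^*)\Omega\| .$$
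Hence there is $\xi\in\rho(\1-p)\Hc$ with $(\Lambda(x)\mid\Omega)=(\rho(x)\xi\mid\Omega)$ for all $x$. Replace
$x$ by $bx$ with $b\in pAp$. As $\rho(pAp)\Omega$ is dense in $V$, we get $\Lambda(x)=\rho(x)\xi$. So $T$ is
the jet of $\iota(\xi)$.

(b) If $\varphi$ is tracial on $pMp$, then $M^\varphi=\{p\}'$ and we use (a). Conversely, assume that the
sections are holomorphic. For $\xi\perp\Hc_\varphi$ the section $\iota_{\varphi,M^\varphi}(\xi)$ vanishes at
the base point. Its derivative there in the direction of $x=-x^*\in M$ is $-P_\varphi\rho(x)\xi$, and this
derivative is complex linear. Let $x'=-x'^*$ represent the image of the tangent vector $x$ under the complex
structure. Then $P_\varphi\rho(x'-{\rm i}x)(\1-P_\varphi)=0$.

Thus $y=(x'-{\rm i}x)^*=-x'-{\rm i}x$ leaves $\Hc_\varphi$ invariant, and
$\rho(y)\Omega=P_\varphi\rho(y)\Omega=\rho(E(y))\Omega$. It follows that $(y-E(y))p=0$, so
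$pyp\in M^\varphi$. Since $y+y^*=-2{\rm i}x$, we get $pxp\in M^\varphi$ for every skew-adjoint $x$. Hence
$\varphi$ is tracial on $pMp$.
\end{proof}

\begin{remark}\label{corr}\normalfont
In the setting of \cite[Theorem~5.8]{BR07}, the state has a density $a$ with finite spectrum with respect to
a faithful normal tracial state. The condition in Theorem~\ref{GNS}(b) then says that $a$ is central in $pMp$.
It fails for $M=M_2(\C)$ and $a={\rm diag}(1/2,3/2)$, so that theorem does not hold as stated. In its proof
the sections are extended to the invertible group by $g\mapsto[(g,P_\varphi\rho(g)^{-1}\xi)]$. This formula
descends to the flag manifold only if $\Hc_\varphi^\perp$ is invariant under the triangular subgroup. For
the remaining states one obtains a holomorphic realization by using the fiber $\Hc^\nf$ of
Construction~\ref{bundle} in place of $\Hc_\varphi$.
\end{remark}

\end{document}
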